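\documentclass[11pt, a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\newtheorem{expl}[question]{Example}
\newtheorem{rmk}[question]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\dT}{d_{\mathsf T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\E}{\mathbb{E}}

\title{Crux and the extremal density for bipartite subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine asymptotically the average degree that forces a subdivision of a large complete bipartite graph: for $K_{s,t}$ it is $(1/4+o(1))st$. More generally, average degree $(1/4+o(1))e(H)$ forces a subdivision of \emph{every} bipartite graph $H$ of large average degree, and this is best possible whenever $e(H)=\omega(|H|\log|H|)$.

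We also prove that average degree $(13/48+o(1))t^2$ forces a subdivision of $K_t$. The best previous constant was $10/23$, obtained by K\"uhn and Osthus in 2006.

Both proofs use the crux of Haslegrave, Hu, Kim, Liu, Luan and Wang to reduce to dense host graphs without affecting the leading constant.
\end{abstract}

\section{Introduction}
A \emph{subdivision} of a graph $H$ is obtained by replacing the edges of $H$ with internally disjoint paths. Let $\dT(H)$ be the infimum of those $d$ for which every graph of average degree at least $d$ contains a subdivision of $H$. Mader~\cite{Mad67} showed that $\dT(H)$ is finite, and Bollob\'as and Thomason~\cite{BT98} and Koml\'os and Szemer\'edi~\cite{KS2} proved that $\dT(K_t)=\Theta(t^2)$. In the corresponding problem for minors the leading constant is known, for cliques~\cite{Tho} and for other dense graphs~\cite{MT}. To our knowledge, the leading constant of $\dT(H)$ has not been determined for any family of dense graphs $H$.

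\subsection{Motivations}
A graph of large average degree may fail to contain a subdivision because it has too few vertices: each edge of $H$ that is not mapped to an edge needs a vertex of its own. The following example goes back to Erd\H{o}s and Fajtlowicz~\cite{EF} and to Bollob\'as and Catlin~\cite{BC}.

\begin{expl}\label{ex:random}
Fix a small $\beta>0$ and let $G=G(n,1/2)$ with $n=\lfloor(1/2-\beta)e(H)\rfloor$. If $G$ contains a subdivision of $H$, then some copy of $H$ in $K_n$ has at least $(1/2+\beta)e(H)$ of its edges in $G$. For a given copy this has probability at most $\exp(-2\beta^2e(H))$. There are at most $n^{|H|}$ copies, and at most $n^s(3s)^t$ copies if $H=K_{s,t}$ with $s\le t$. A union bound therefore gives
\[\dT(H)\ge(1/4-o(1))\,e(H)\]
whenever $e(H)=\omega(|H|\log|H|)$, and also for $H=K_{s,t}$ with $s,t\to\infty$.
\end{expl}

In 2020, Wood asked whether $\dT(K_{t,t})=o(t^2)$. Im, Kim, Kim and Liu~\cite{IKKL} record this question and answer it negatively with random graphs, which fixes the order of magnitude and leaves the constant open. From above, one has $\dT(K_{t,t})\le\dT(K_{2t})\le(40/23+o(1))t^2$ by~\cite{KO}, and linkage theorems~\cite{BT96,TW} give $\dT(H)=O(|H|+e(H))$ in general. Asymptotically sharp bounds are known for certain bipartite graphs of bounded degree~\cite{HKL}, where the answer depends on $|H|$ instead of $e(H)$.

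\begin{question}\label{ques:main}
What is the asymptotic value of $\dT(K_{t,t})$? For which graphs $H$ is the bound in Example~\ref{ex:random} sharp?
\end{question}

It is not sharp for cliques.

\begin{expl}\label{ex:luczak}
\L uczak observed (see~\cite{KS2}) that random bipartite graphs of density $3/4$ give $\dT(K_t)\ge(9/64-o(1))t^2=(9/32-o(1))e(K_t)$.
\end{expl}

\subsection{Subdivisions of bipartite graphs}
Our main result shows that no construction improves on the constant $1/4$ when $H$ is bipartite.

\begin{theorem}\label{thm:bip}
For every $\beta>0$ there is $D$ such that every bipartite graph $H$ with $e(H)\ge D|H|$ satisfies
\[\dT(H)\le(1/4+\beta)\,e(H).\]
\end{theorem}

Together with Example~\ref{ex:random}, this settles the first part of Question~\ref{ques:main}, and the second part for all dense bipartite graphs.

\begin{cor}\label{cor:bip}
As $\min\{s,t\}\to\infty$,
\[\dT(K_{s,t})=(1/4+o(1))\,st.\]
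Moreover, $\dT(H)=(1/4+o(1))e(H)$ for all bipartite graphs $H$ with $e(H)=\omega(|H|\log|H|)$.
\end{cor}

\begin{rmk}
To reach $1/4$ we must map many edges of $H$ to edges of the host, and then join the remaining pairs by disjoint paths. Passing to a subgraph that is connected enough for this would cost a constant factor in the average degree. We avoid this cost by placing one side of $H$ in a single cluster of a regular partition and spreading the other side over many neighbouring clusters. The required paths then have length at most three, and Hall's theorem provides them.
\end{rmk}

\subsection{Application to topological cliques}
Koml\'os and Szemer\'edi~\cite{KS2} proved that $\dT(K_t)\le(1/2+o(1))t^2$. K\"uhn and Osthus~\cite{KO} lowered the constant to $10/23\approx0.435$. This is still the best bound given in Montgomery's recent survey~\cite{Mon}, where the constant $9/64\approx0.141$ of Example~\ref{ex:luczak} is conjectured to be correct. We do not prove that conjecture, but we obtain $13/48\approx0.271$, which removes more than half of the gap.

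\begin{theorem}\label{thm:gen}
For every $\beta>0$ there is $D$ such that every graph $H$ with $e(H)\ge D|H|$ satisfies $\dT(H)\le(13/24+\beta)e(H)$. In particular,
\[\dT(K_t)\le(13/48+o(1))\,t^2.\]
\end{theorem}

Here we divide the vertices of $H$ between two adjacent clusters. This idea comes from K\"uhn and Osthus~\cite{KO}, who showed that \emph{connectivity} $(1/4+o(1))t^2$ forces a subdivision of $K_t$, and that connectivity $(9/64+o(1))t^2$ does so in bipartite graphs. Our contribution is to find a suitable pair of clusters from the average degree alone.

\subsection{Crux and subdivisions}
The following notion is due to Haslegrave, Hu, Kim, Liu, Luan and Wang~\cite{Crux}.

\begin{defn}[Crux]
Let $0<\alpha<1$. We write $c_\alpha(G)$ for the least number of vertices in a subgraph of $G$ whose average degree is at least $\alpha\cdot d(G)$.
\end{defn}

They found cycles of length $\Omega((1-\alpha)c_\alpha(G))$ by passing to a sublinear expander, in the sense of Koml\'os and Szemer\'edi~\cite{KS1,KS2}, whose expansion threshold is placed at the crux. This works with $\alpha$ arbitrarily close to $1$, which is what a sharp constant requires. We use their idea to show that a graph with a large crux is far from extremal.

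\begin{theorem}\label{thm:crux}
For all $1/2\le\alpha<1$ and $\lambda\ge1$ there is $C$ with the following property. If $G$ has average degree $d\ge1$ and $c_\alpha(G)\ge Cd$, then $G$ contains a subdivision of every graph $H$ with
\[|H|+2e(H)\le\lambda d\quad\text{and}\quad\Delta(H)<(1-\alpha)^2d/2000.\]
\end{theorem}

Reductions of this kind are known for cliques~\cite{KS2,IKKL} and for graphs of bounded degree~\cite{HKL}. We give a short proof that covers all the graphs $H$ we need.

\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:prelim} lists the results that we quote. We prove Theorem~\ref{thm:crux} in Section~\ref{sec:large}, and Theorems~\ref{thm:bip} and~\ref{thm:gen} in Section~\ref{sec:small}. Section~\ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite, simple and have at least one vertex. We write $|G|$, $e(G)$, $d(G)$ and $\Delta(G)$ for the number of vertices, the number of edges, the average degree and the maximum degree of $G$. For $X\subseteq V(G)$, the set $N(X)$ consists of the vertices outside $X$ with a neighbour in $X$. Logarithms are natural. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$.

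\subsection{Connectivity and minors}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A set $X\subseteq V(G)$ is \emph{linked} in $G$ if any collection of disjoint pairs from $X$ can be joined by vertex-disjoint paths having no internal vertex in $X$.

\begin{theorem}[Mader~\cite{Mad72}; see {\cite[Theorem 1.4.3]{Die}}]\label{thm:mader}
Let $k$ be a positive integer. Every graph $G$ with $d(G)\ge4k$ has a $(k+1)$-connected subgraph of average degree greater than $d(G)-2k$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad73}]\label{thm:local}
Every graph with at least one edge has adjacent vertices $x,y$ that are joined by $\min\{\deg x,\deg y\}$ internally disjoint paths.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{TW}]\label{thm:TW}
In a $10k$-connected graph, every set of at most $2k$ vertices is linked.
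\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas~\cite{AST}]\label{thm:AST}
Every $n$-vertex graph with no $K_h$-minor has a separation $(A,B)$ of order at most $h^{3/2}n^{1/2}$ with $|A\setminus B|,|B\setminus A|\le2n/3$.
\end{theorem}

\subsection{Regularity}
For disjoint vertex sets $A,B$, let $d(A,B)=e(A,B)/(|A||B|)$. The pair $(A,B)$ is \emph{$\ep$-regular} if $|d(A',B')-d(A,B)|\le\ep$ for all $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\ge\ep|A|$ and $|B'|\ge\ep|B|$.

\begin{theorem}[Szemer\'edi~\cite{Sze}]\label{thm:reg}
For every $\ep>0$ there is $r_0$ such that the vertices of any graph on $n\ge r_0$ vertices can be partitioned into $V_0,V_1,\dots,V_r$, where $1/\ep\le r\le r_0$, $|V_0|\le\ep n$, $|V_1|=\dots=|V_r|$, and all but at most $\ep r^2$ pairs $(V_x,V_y)$ with $1\le x<y\le r$ are $\ep$-regular.
\end{theorem}

Let $(A,B)$ be $\ep$-regular with $|A|=|B|=m$, let $S\subseteq B$, and let $u\in A$ be uniformly random. Then
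\begin{equation}\label{eq:typical}
\E\,\big||N(u)\cap S|-d(A,B)|S|\big|\le3\ep m.
\end{equation}
This is trivial if $|S|<\ep m$. Otherwise the error exceeds $\ep m$ for fewer than $2\ep m$ choices of $u$.

\section{Graphs with large crux}\label{sec:large}
In this section $G$, $d$, $\alpha$ and $\lambda$ are as in Theorem~\ref{thm:crux}, and $C$ is sufficiently large in terms of $\alpha$ and $\lambda$. Put $\delta=(1-\alpha)/10$ and $n_c=c_\alpha(G)\ge Cd$. We find an expander in $G$ and a dense minor in the expander. We then choose a star for each vertex of $H$ so that the leaves can be linked through the minor.

\subsection{Expansion at the crux}
Define the non-increasing function
\[\tau(x)=\begin{cases}\delta&\text{if }x\le n_c,\\ \delta/(1+\log(x/n_c))^2&\text{if }x\ge n_c.\end{cases}\]
Part~\ref{exp1} below is a version of the expander used in~\cite{Crux}. We include the proof because we also need~\ref{exp2}.

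\begin{lemma}\label{lem:expander}
The graph $G$ has a subgraph $\Gamma$ on $n\ge n_c$ vertices with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{exp1} Every $X\subseteq V(\Gamma)$ with $|X|\le n/2$ satisfies $|N_\Gamma(X)|\ge\tau(2|X|)|X|$.
\item\label{exp2} Let $x\le3n/4$ and let $F\subseteq V(\Gamma)$ with $|F|\le\tau(x)x/4$. Then at most $3|F|/\tau(x)$ vertices of $\Gamma$ lie in $F$ or have fewer than $\tau(x)d/8$ neighbours in $\Gamma-F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G_0$ be a subgraph of $G$ of maximum average degree. Given $G_i$, suppose that it has a subgraph $J$ with $|J|\le3|G_i|/4$ and $d(J)\ge(1-\tau(|J|))d(G_i)$. Then put $x_{i+1}=|J|$ and let $G_{i+1}$ be a subgraph of $J$ of maximum average degree. If there is no such $J$, stop and put $\Gamma=G_i$.

The numbers $x_i$ decrease by a factor of at least $4/3$ at each step. So if $x_1,\dots,x_i\ge n_c$, then
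\[\sum_{j\le i+1}\tau(x_j)\le\delta+\delta\sum_{j\ge0}(1+j/4)^{-2}\le6\delta.\]
Hence $d(G_{i+1})\ge\alpha d$, and the definition of the crux gives $x_{i+1}\ge|G_{i+1}|\ge n_c$. By induction, $n=|\Gamma|\ge n_c$ and $d':=d(\Gamma)\ge\alpha d\ge d/2$.

No subgraph of $\Gamma$ has average degree above $d'$, so every vertex set $X$ meets at least $d'|X|/2$ edges. In particular, every vertex has degree at least $d'/2$. Since the process stopped,
\begin{equation}\label{eq:sparse}
d(\Gamma[S])<(1-\tau(|S|))d'\quad\text{whenever }1\le|S|\le3n/4.
\end{equation}
If $X$ violates~\ref{exp1}, then $S=X\cup N_\Gamma(X)$ has at most $3|X|/2$ vertices and spans average degree at least $d'/(1+\tau(2|X|))$. This contradicts~\eqref{eq:sparse}.

For~\ref{exp2}, write $\tau=\tau(x)$. The case $F=\varnothing$ follows from the minimum degree. Otherwise, suppose that $Y$ is a set of $\lceil2|F|/\tau\rceil$ vertices outside $F$, each with fewer than $\tau d/8\le\tau d'/4$ neighbours outside $F$. Then $|Y\cup F|\le x$ and
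\[d(\Gamma[Y\cup F])\ge\frac{(1-\tau/2)d'|Y|}{(1+\tau/2)|Y|}\ge(1-\tau)d',\]
again contradicting~\eqref{eq:sparse}. So the number of vertices in~\ref{exp2} is at most $|F|+2|F|/\tau$.
\end{proof}

From now on we work in $\Gamma$ and write $V=V(\Gamma)$.

\subsection{A dense minor}
Much more precise forms of the next lemma are known when $\alpha\le1/2$; see Wang and Yang~\cite{WY} and the earlier work of Norin, Postle and Song~\cite{NPS}. We need $\alpha$ close to $1$. As in~\cite{KN}, we build each branch set around a random hitting set.

\begin{lemma}\label{lem:minor}
Let $M=12\lambda/\delta$. Then $\Gamma$ has a minor of average degree at least $Md$.
\end{lemma}
\begin{proof}
Let $L=n/d\ge C$ and $\sigma=(\log L)^{-3}$. As $n_c\ge d$, we have $\tau(n)\ge\sigma$. Thus Lemma~\ref{lem:expander} gives the following.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $|N(X)|\ge\sigma|X|$ whenever $|X|\le n/2$.
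\item\label{E2} If $|F|\le\sigma n/6$, then at most $3|F|/\sigma$ vertices lie in $F$ or have fewer than $\sigma d/8$ neighbours outside $F$.
\end{enumerate}

Suppose first that $L>d^5$, and let $h=\lceil Md\rceil+1$. If $\Gamma$ has no $K_h$-minor, then Theorem~\ref{thm:AST} gives a separation $(A,B)$ of order at most $(3M)^{3/2}dL^{-1/2}n<\sigma n/4$. The smaller of $A\setminus B$ and $B\setminus A$ has between $n/4$ and $n/2$ vertices, contrary to~\ref{E1}. So we may assume that $L\le d^5$.

\begin{claim}\label{cl:core}
For every $W\subseteq V$ with $|W|\le dL^{0.62}$ there is $U\subseteq V\setminus W$ with $|V\setminus U|\le dL^{0.63}$ such that any two vertices of $U$ are at distance at most $\sigma^{-2}$ in $\Gamma-W$.
\end{claim}
\begin{proof}
Let $X\subseteq V\setminus W$ be a largest set, possibly empty, with $|X|\le n/2$ and $|N(X)\setminus W|\le\sigma|X|/2$. By~\ref{E1} we have $|X|\le2|W|/\sigma$, so $F=W\cup X$ satisfies $|F|\le3|W|/\sigma\le\sigma n/8$. Every $Y\subseteq V\setminus F$ with $|Y|\le n/2$ has $|N(Y)\setminus F|\ge\sigma|Y|/2$. Indeed, this follows from the maximality of $X$ if $|Y|\le n/4$, and from~\ref{E1} otherwise.

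Let $U$ be the set of vertices of degree at least $\sigma d/8$ in $\Gamma-F$. By~\ref{E2}, $|V\setminus U|\le9|W|/\sigma^2\le dL^{0.63}$. The ball in $\Gamma-F$ around a vertex of $U$ grows by a factor of at least $1+\sigma/2$ at each step until it has more than $n/2$ vertices. This takes $O(\sigma^{-1}\log(L/\sigma))$ steps, which is less than $\sigma^{-2}/2$. Any two such balls meet.
\end{proof}

Put $\nu=\lceil dL^{0.1}\rceil$, $y=\lceil dL^{0.5}\rceil$ and $\Lambda=\lceil dL^{-0.2}\rceil\le2dL^{-0.2}$. We construct disjoint connected sets $T_1,\dots,T_\nu$, each of size at most $L^{0.51}$, and sets $Y_1,\dots,Y_\nu$, each of size $y$, such that
\begin{itemize}
\item every vertex of $Y_j$ has a neighbour in $T_j$;
\item no vertex lies in more than $\Lambda$ of the sets $Y_j$;
\item $T_{i+1}$ is adjacent to at least $(i-d)/3$ of $T_1,\dots,T_i$.
\end{itemize}
Contracting the sets $T_j$ then gives a minor of average degree at least $(\nu-1-2d)/3\ge Md$.

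Suppose that the first $i<\nu$ sets of each kind have been chosen. Apply Claim~\ref{cl:core} to $W=T_1\cup\dots\cup T_i$ to obtain $U$. Call a vertex \emph{full} if it lies in $\Lambda$ of the sets $Y_j$. There are at most $\nu y/\Lambda\le4dL^{0.8}$ full vertices.

We collect the vertices of $Y_{i+1}$ greedily. While fewer than $y$ have been collected, \ref{E2} gives a vertex of $U$ with at least $\sigma d/8$ neighbours that are neither full nor collected. We select this vertex and collect those neighbours, stopping when we have $y$. In all we select at most $17L^{0.5}/\sigma$ vertices.

The number of $j\le i$ with $|Y_j\cap U|<y/2$ is at most $2\Lambda|V\setminus U|/y\le d$. A sample of $\lceil L^{0.5}\rceil$ independent uniform vertices of $U$ meets each of the other sets $Y_j$ with probability at least $1-e^{-1/2}>1/3$. Fix a sample meeting at least $(i-d)/3$ of them, and select its vertices too. Finally, join one selected vertex to all the others by shortest paths in $\Gamma-W$, and let $T_{i+1}$ be the union of these paths. Then $|T_{i+1}|\le20L^{0.5}\sigma^{-3}\le L^{0.51}$, as required.
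\end{proof}

\subsection{Linking through a minor}
The next lemma is the argument of Robertson and Seymour~\cite{RS13} for complete minors, applied to a highly connected minor. See also~\cite{BT96}.

\begin{lemma}\label{lem:rooted}
Let $X$ be a set of $k\ge1$ vertices in a graph $G'$, let $J$ be a $6k$-connected graph, and let $T_i$, $i\in V(J)$, be disjoint non-empty subsets of $V(G')$. Call $T_i$ \emph{free} if it misses $X$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ra} every free set is connected, and every component of a non-free set meets $X$;
\item\label{rb} if $ij\in E(J)$ and $T_i$ is free, then there is an edge between $T_i$ and $T_j$;
\item\label{rc} no separation $(A,B)$ of order less than $k$ has $X\subseteq A$ and some $T_i\subseteq B\setminus A$.
\end{enumerate}
Then $X$ is linked in $G'$.
\end{lemma}
\begin{proof}
We use induction on $|G'|$. Deleting the edges inside $X$ preserves the hypotheses, so assume that there are none.

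Suppose first that a separation $(A,B)$ of order exactly $k$ has $X\subsetneq A$ and some $T_i\subseteq B\setminus A$. Put $X'=A\cap B$. By~\ref{rc} and Menger's theorem, $G'[A]$ contains $k$ disjoint $X$--$X'$ paths. It therefore suffices to show that $X'$ is linked in the smaller graph $G'[B]$.

Let $I$ be the set of $j$ for which $T_j$ misses $X\cup X'$. It omits at most $2k$ vertices of $J$, so $J[I]$ is connected. Hence $T_j\subseteq B\setminus A$ for all $j\in I$. Now let $j\notin I$. Since $j$ has a neighbour in $I$, the set $T_j\cap B$ is non-empty. Each of its components meets $X'$, as otherwise it would be a component of $T_j$ missing $X\cup X'$, contrary to~\ref{ra}. So $G'[B]$, $X'$ and the sets $T_j\cap B$ satisfy~\ref{ra} and~\ref{rb}. They also satisfy~\ref{rc}, because a violating separation $(A',B')$ would give the violating separation $(A\cup A',B')$ of $G'$. We are done by induction.

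Assume now that there is no such separation. Suppose that some edge $uv$ does not join two different sets $T_i$. Contract it, placing the new vertex in $X$, or in a set $T_i$, if $u$ or $v$ was there. This preserves~\ref{ra} and~\ref{rb}. A separation violating~\ref{rc} would have to come from a separation $(A,B)$ of $G'$ of order $k$ with $u,v\in A\cap B$. As $u$ and $v$ are not both in $X$, we have just excluded this. So induction applies, and the resulting paths lift to $G'$.

We may thus assume that every edge joins two different sets $T_i$. By~\ref{ra}, the free sets are singletons and the others lie in $X$. Let $S$ be the union of the free sets. Then $N(X)\subseteq S$, and $G'[S]$ is $5k$-connected by~\ref{rb}. If some $X_0\subseteq X$ had $|N(X_0)|<|X_0|$, then $(X\cup N(X_0),V(G')\setminus X_0)$ would violate~\ref{rc}. So $X$ can be matched into $S$ by Hall's theorem, and Theorem~\ref{thm:TW} applied to $G'[S]$ finishes the proof.
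\end{proof}

\subsection{Proof of Theorem~\ref{thm:crux}}
Attaching stars to a large minor in order to build a subdivision is a known device; see Grohe and Marx~\cite{GM}. We choose the stars using the matroid of a tangle~\cite{RS10}, which we define directly.

\begin{proof}[Proof of Theorem~\ref{thm:crux}]
Let $j=\lceil80\lambda/\delta^2\rceil$ and $k_0=3jd$. Since $z/(1+\log z)^2>1/2$ for $z\ge1$, Lemma~\ref{lem:expander}\ref{exp1} shows that any set of size between $n_c/2$ and $n/2$ has at least $\delta n_c/4>k_0$ neighbours. Smaller sets expand by a factor of $\delta$. Therefore
\begin{equation}\label{eq:smallside}
|Z|\le|N(Z)|/\delta\quad\text{whenever }|Z|\le n/2\text{ and }|N(Z)|\le k_0.
\end{equation}
For $A\subseteq V$, let $b(A)=|N(V\setminus A)|$. The function $b$ is submodular. If $|A|\le n/2$ and $b(A)\le k_0$, then~\eqref{eq:smallside} applied to $A\setminus N(V\setminus A)$ gives $|A|\le2b(A)/\delta\le n/4$. For $|Y|\le k_0$, define
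\[\rk(Y)=\min\{b(A):Y\subseteq A\subseteq V,\ |A|\le n/2\}.\]
Then $\rk$ is monotone and
\begin{equation}\label{eq:rank}
\delta|Y|/2\le\rk(Y)\le|Y|.
\end{equation}
The union of two minimisers has size at most $n/2$, so $\rk$ inherits submodularity from $b$. Thus $\rk$ is the rank function of a matroid on any set of at most $k_0$ vertices.

\begin{claim}\label{cl:star}
Let $|X|\le\lambda d$ and $\rk(X)=|X|$, and let $0\le a\le\Delta(H)$. Then $\Gamma-X$ contains a star with $a$ leaves whose vertex set $S$ satisfies $\rk(X\cup S)=|X\cup S|$.
\end{claim}
\begin{proof}
At most $2|X|/\delta$ vertices $u$ have $\rk(X\cup\{u\})=|X|$. Otherwise $\lfloor2|X|/\delta\rfloor+1$ of them would form a set of rank at most $|X|$, contrary to~\eqref{eq:rank}. Using Lemma~\ref{lem:expander}\ref{exp2} repeatedly with $x=3n_c/4$, we can therefore choose vertices $u_1,\dots,u_j$ with $\rk(X\cup\{u_i\})=|X|+1$, and pairwise disjoint sets $Y_i\subseteq N(u_i)$ of size $\lceil\delta d/8\rceil$.

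By~\eqref{eq:rank}, the union of the $Y_i$ has rank at least $j\delta^2d/16$. By submodularity, some $i$ satisfies
\[\rk(X\cup Y_i)-|X|\ge\frac{\delta^2d}{16}-\frac{\lambda d}{j}\ge\frac{\delta^2d}{20}>\Delta(H).\]
So $X\cup\{u_i\}$ can be extended by $a$ vertices of $Y_i$ to an independent set of the matroid.
\end{proof}

By Claim~\ref{cl:star} there are disjoint stars, one with $\deg_H(v)$ leaves for each $v\in V(H)$, whose vertices form a set $X$ with $\rk(X)=|X|$. Write $k=|X|=|H|+2e(H)\le\lambda d$. If $X$ is linked in $\Gamma$, then pairing the leaves according to the edges of $H$ gives a subdivision of $H$.

By Lemma~\ref{lem:minor} and Theorem~\ref{thm:mader}, $\Gamma$ has a $\lceil2k/\delta\rceil$-connected minor $J$. Its branch sets satisfy~\ref{ra} and~\ref{rb} of Lemma~\ref{lem:rooted}. Suppose that $(A,B)$ violates~\ref{rc}. By the connectivity of $J$, all branch sets missing $A\cap B$ lie in $B\setminus A$, so $|B\setminus A|\ge|J|-k>k/\delta$. Then~\eqref{eq:smallside} forces $|B\setminus A|>n/2$. Hence $|A|<n/2$ and $\rk(X)\le b(A)<k$, a contradiction. So $X$ is linked by Lemma~\ref{lem:rooted}.
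\end{proof}

\section{Graphs with small crux}\label{sec:small}
A \emph{weighted graph} is a graph $R$ with a weight $p_{xy}\in(0,1)$ on each edge. We put $q_{xy}=1-p_{xy}$ for each edge $xy$, and $q_{xx}=1$ for each vertex $x$. The average weighted degree of $R$ is
\[w(R)=\frac2{|R|}\sum_{xy\in E(R)}p_{xy}.\]

\begin{defn}[Route]
Let $x,y\in V(R)$ be equal or adjacent. A \emph{route from $x$ to $y$} is a path in $R$, possibly a single vertex, whose first vertex is adjacent to $x$ and whose last vertex is adjacent to $y$. It is allowed to contain $x$ or $y$. Its \emph{capacity} is $1/q_{xy}$.
\end{defn}

If the ends of some edges of $H$ are placed at random in clusters $x$ and $y$, then only about a $q_{xy}$-fraction of these edges need to be subdivided. This explains the capacity.

\subsection{From routes to subdivisions}
Let $V_1,\dots,V_r$ be disjoint sets of $m$ vertices in a graph $G$. Their \emph{$(\ep,\gamma)$-reduced graph} is the weighted graph on $\{1,\dots,r\}$ in which $xy$ is an edge if $(V_x,V_y)$ is $\ep$-regular with density greater than $\gamma$. The weight of this edge is $p_{xy}=d(V_x,V_y)-\gamma$. Note that $q_{xy}\ge\gamma$.

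\begin{lemma}\label{lem:embed}
Let $\ep\ll\gamma<1$, and let $R$ be as above. Let $H$ be a graph with $|H|\le\ep m$, and let $\phi:V(H)\to V(R)$. Suppose that $Q_1,\dots,Q_s$ are vertex-disjoint routes, where $Q_i$ goes from $x_i$ to $y_i$. Suppose that $E_1,\dots,E_s$ are disjoint subsets of $E(H)$ with $|E_i|\le m/q_{x_iy_i}$, and that each edge of $E_i$ can be written as $uv$ with $\phi(u)=x_i$ and $\phi(v)=y_i$. Then $G$ contains a subdivision of a subgraph of $H$ with at least $\sum_i|E_i|-\ep^{1/4}rm$ edges.
\end{lemma}
\begin{proof}
For each $i$, take a maximal family $\mathcal P_i$ of disjoint paths in $G$ that follow $Q_i$, using one vertex from each of its clusters. Then $(1-2\ep)m\le|\mathcal P_i|\le m$. Indeed, suppose that each of these clusters has at least $2\ep m$ unused vertices. By regularity and induction along $Q_i$, each has at least $\ep m$ unused vertices that can be reached from the first cluster through unused vertices. This gives another path.

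Choose $\psi(v)\in V_{\phi(v)}$ uniformly and independently for all $v\in V(H)$. Fix $i$, and call $uv\in E_i$ a \emph{demand} if $\psi(u)\psi(v)\notin E(G)$. The number $N_i$ of demands has mean at most $m$ and variance at most $2|H||E_i|\le2\ep m^2/\gamma$.

Say that $P\in\mathcal P_i$ \emph{suits} $e=uv\in E_i$ if its first vertex is adjacent to $\psi(u)$ and its last vertex is adjacent to $\psi(v)$. Let $\pi\ge\gamma^2$ be the product of the densities of the two regular pairs involved. Define $f_e:\mathcal P_i\to[-1,1]$ by
\[f_e(P)=\mathbf 1[P\text{ suits }e]-\pi.\]
Let $e,e'\in E_i$ be disjoint. Reveal the images of their four ends one at a time and apply~\eqref{eq:typical} each time. The number of paths suiting $e$ differs from $\pi|\mathcal P_i|$ by at most $6\ep m$ in expected absolute value, and the same holds for $e'$. The number suiting both differs from $\pi^2|\mathcal P_i|$ by at most $12\ep m$ in the same sense. Hence $\E|\langle f_e,f_{e'}\rangle|\le24\ep m$. It follows that $\Sigma=\sum_{e,e'\in E_i}|\langle f_e,f_{e'}\rangle|$ satisfies
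\[\E\Sigma\le24\ep m|E_i|^2+2|H||E_i|m\le26\ep m^3/\gamma^2.\]

Take a maximal matching between the demands and the paths that suit them. Suppose that $a$ demands and $b$ paths are unmatched. The sum of $f_e$ over the unmatched demands equals $-\pi a$ on each unmatched path, and its squared norm is at most $\Sigma$. So $\gamma^4a^2b\le\Sigma$, and Jensen's inequality gives $\E\min\{a,b\}\le3\ep^{1/3}m/\gamma^2$. Since $a-b=N_i-|\mathcal P_i|$, we obtain
\[\E a\le\big(3\ep^{1/3}/\gamma^2+2\ep+\sqrt{2\ep/\gamma}\big)m.\]

Now discard from $\bigcup_iE_i$ all unmatched demands. Next discard the demands whose path contains a vertex of $\psi(V(H))$; there are at most $\ep m$ of these. Finally, discard each vertex of $H$ that shares its image with another, together with its edges. Each edge is lost in this last step with probability at most $2\ep$. As $s\le r$ and $|E_i|\le m/\gamma$, the expected number of discarded edges is at most $\ep^{1/4}rm$. Each remaining edge is represented by an edge of $G$ or by its matched path, and together these form a subdivision.
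\end{proof}

\subsection{Routes from one vertex}
The following lemma is the source of the constant $1/4$.

\begin{lemma}\label{lem:one}
Every weighted graph $R$ with at least one edge has a vertex $x$ and a family of vertex-disjoint routes from $x$ whose total capacity is at least $4w(R)$.
\end{lemma}
\begin{proof}
By passing to an induced subgraph, we may assume that no induced subgraph has average weighted degree above $w=w(R)$. Then every vertex set $S$ meets edges of total weight at least $w|S|/2$. In particular, there are no isolated vertices. Let $\rho\ge1$ be least such that $|I|\le\rho|N(I)|$ for every independent set $I$.

We first find a vertex $x$ with
\begin{equation}\label{eq:heavy}
\sum_{y\in N(x)}p_{xy}\ge\frac{1+\rho}2\,w\ge\sqrt\rho\,w.
\end{equation}
If $\rho=1$, take a vertex of maximum weighted degree. Otherwise, take a non-empty independent set $I$ with $|I|=\rho|N(I)|$. The edges meeting $I\cup N(I)$ have total weight at least $(1+\rho)w|N(I)|/2$, and they all meet $N(I)$. So some $x\in N(I)$ satisfies~\eqref{eq:heavy}. Write $N=N(x)$.

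For every $S\subseteq V(R)$, at least $|S|/\rho$ vertices have a neighbour in $S$. To see this, let $I$ be the set of isolated vertices of $R[S]$, and count the disjoint sets $S\setminus I$ and $N(I)$. Form the bipartite graph between a copy of $N$ and a copy of $V(R)$ in which adjacency is inherited from $R$. By the fractional form of Hall's theorem, it has a fractional matching covering every vertex of the first side with weight $1/\rho$. A fractional matching in a bipartite graph is a convex combination of matchings. Hence there are $Y\subseteq N$ and an injection $g:Y\to V(R)$, with $g(y)$ adjacent to $y$ for all $y\in Y$, such that
\begin{equation}\label{eq:matched}
\sum_{y\in Y}\frac{p_{xy}}{q_{xy}}\ge\frac1\rho\sum_{y\in N}\frac{p_{xy}}{q_{xy}}.
\end{equation}

The arcs $y\to g(y)$ form disjoint directed cycles and paths. On each path $y_1\to\dots\to y_k\to z$, redefine $g(y_{2i})=y_{2i-1}$ for all $2i\le k$. The map $g$ is still injective, and now $g(y)\notin Y$ implies $y\notin g(Y)$.

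For each $y\in Y$ we take one route from $x$ to $y$. It is the single vertex $g(y)$ if $g(y)\in N$, and the two-vertex path $y,g(y)$ otherwise. These routes are disjoint, and each contains exactly one vertex of $N$. We use each of the other $|N|-|Y|$ vertices of $N$ as a route from $x$ to $x$. By~\eqref{eq:matched}, the Cauchy--Schwarz inequality and~\eqref{eq:heavy}, the total capacity is
\begin{align*}
|N|+\sum_{y\in Y}\frac{p_{xy}}{q_{xy}}&\ge\sum_{y\in N}p_{xy}\Big(\frac1{p_{xy}}+\frac1{\rho q_{xy}}\Big)\\
&\ge\Big(1+\frac1{\sqrt\rho}\Big)^2\sum_{y\in N}p_{xy}\ge\frac4{\sqrt\rho}\cdot\sqrt\rho\,w=4w.\qedhere
\end{align*}
\end{proof}

\subsection{Routes at an edge}
When $H$ is not bipartite, the edges inside each cluster must be routed as well. We therefore use just two clusters, which must now be joined by many routes. Theorem~\ref{thm:local} shows that few edges of $R$ fail for lack of such routes.

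\begin{lemma}\label{lem:two}
Let $\mu>0$ and let $R$ be a weighted graph with $w(R)>13\mu/24+1$. Then there are an edge $xy$ and reals $a,b\ge0$ with $a+b=1$ for which $R$ has a family of vertex-disjoint routes consisting of $\lfloor a^2\mu\rfloor$ routes from $x$ to $x$, $\lfloor b^2\mu\rfloor$ routes from $y$ to $y$, and $\lfloor2abq_{xy}\mu\rfloor$ routes from $x$ to $y$.
\end{lemma}
\begin{proof}
Let $s_x=|N(x)|/\mu$. For an edge $xy$, let $\kappa_{xy}\mu$ be the maximum number of internally disjoint $x$--$y$ paths of length at least two. It suffices to find $xy$, $a$ and $b$ such that, with $p=p_{xy}$ and $q=q_{xy}$,
\begin{equation}\label{eq:three}
2abq\le\kappa_{xy},\qquad b^2+2abq\le s_y,\qquad a^2+b^2+2abq\le s_x.
\end{equation}
Indeed, the first inequality gives the routes from $x$ to $y$. We shorten each so that it has exactly one vertex in $N(x)$ and exactly one in $N(y)$. The second inequality then leaves enough vertices of $N(y)$ to serve as routes from $y$ to $y$, and the third leaves enough vertices of $N(x)$ to serve as routes from $x$ to $x$.

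Suppose that~\eqref{eq:three} never holds. Taking $b=0$ shows that $s_x<1$ for all $x$. Define the \emph{excess} of an edge $xy$ to be
\[u_{xy}=p_{xy}-\frac1{4s_x}-\frac1{4s_y}<\frac12.\]

\begin{claim}\label{cl:excess}
If $u_{xy}>0$, then $\kappa_{xy}<(1/2-u_{xy})^2/2$.
\end{claim}
\begin{proof}
Say $s_x\ge s_y$, and write $u=u_{xy}$. Then $s_x\ge1/(2(p-u))>1/(2p)$. Also $1/(4s_y)<p-1/4\le3p/4$, so $s_y>1/(3p)$. Since $(1-s_x)/p\le2s_x(1-s_x)\le1/2$, we can choose $a\ge b\ge0$ with $a+b=1$ and $2ab=(1-s_x)/p$. The third inequality of~\eqref{eq:three} then holds with equality. The second also holds, because
\[b^2+2abq\le2ab\Big(\frac32-p\Big)\le\frac1p\Big(1-\frac1{2p}\Big)\Big(\frac32-p\Big)\le\frac{2-\sqrt3}p<s_y.\]
So the first one fails. Put $z=1/2-u\in(0,1/2)$, and let $c=p-u-1/2>0$, so that $c+q=z$. As $s_x\ge1/(1+2c)$, we get
\[\kappa_{xy}<\frac{(1-s_x)q}p\le\frac{2cq}{(1+2c)(1-q)}.\]
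Write $c=\vartheta z$ and $q=(1-\vartheta)z$. The right-hand side is at most $z^2/2$ provided that
\[(1+2\vartheta z)\big(1-(1-\vartheta)z\big)\ge4\vartheta(1-\vartheta).\]
For fixed $\vartheta\in[0,1]$ the left-hand side is concave in $z$. The inequality is clear at $z=0$, and at $z=1/2$ it is equivalent to $(3\vartheta-1)^2\ge0$. So it holds throughout.
\end{proof}

For $0<u<1/2$, let $R_u$ consist of the edges of excess greater than $u$. By Claim~\ref{cl:excess} and Theorem~\ref{thm:local}, every subgraph of $R_u$ with an edge has a non-isolated vertex of degree at most $(1/2-u)^2\mu/2+1$. Deleting such vertices one at a time bounds $e(R_u)$, and we obtain
\[\sum_{xy\in E(R)}u_{xy}\le\int_0^{1/2}e(R_u)\,du\le|R|\int_0^{1/2}\Big(\frac\mu2\Big(\frac12-u\Big)^2+1\Big)du=\Big(\frac\mu{48}+\frac12\Big)|R|.\]
Each non-isolated vertex contributes exactly $\mu/4$ to $\sum_{xy}(p_{xy}-u_{xy})$. Therefore $w(R)\le2(\mu/4+\mu/48)+1=13\mu/24+1$, a contradiction.
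\end{proof}

\subsection{Proof of Theorems~\ref{thm:bip} and~\ref{thm:gen}}
Let $\theta=1/4$ if $H$ is bipartite and $\theta=13/24$ otherwise, and write $h=e(H)$. We may assume that $\beta\le1/10$. Let $C\ge1$ be given by Theorem~\ref{thm:crux} for $\alpha=1-\beta/10$ and $\lambda=12$, and choose
\[1/D\ll\ep\ll\eta\ll\gamma\ll1/C,\ \beta.\]
Note that $h\ge D$ and $\Delta(H)\le|H|\le h/D$. Let $G$ have average degree $d\ge(\theta+\beta)h$. By deleting edges, we may assume that also $d\le h$.

\medskip\noindent\textbf{Step 1: passing to the crux.}
If $c_\alpha(G)\ge Cd$, then Theorem~\ref{thm:crux} gives a subdivision of $H$. Otherwise $G$ has a subgraph on at most $Ch$ vertices with average degree at least $(\theta+0.9\beta)h$. Put $k=\lfloor\beta h/20\rfloor$. By Theorem~\ref{thm:mader}, this subgraph contains a $(k+1)$-connected graph $G_1$ with
\[d(G_1)\ge(\theta+0.8\beta)h\quad\text{and}\quad h/4\le n:=|G_1|\le Ch.\]

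\medskip\noindent\textbf{Step 2: reserving vertices.}
By Menger's theorem, any two vertices of $G_1$ are joined by $k$ internally disjoint paths of length at least two. At least half of these have at most $\ell=\lceil50C/\beta\rceil$ internal vertices. Form $Z$ by including each vertex independently with probability $\gamma$. By Chernoff's bound and a union bound, we can fix $Z$ with $|Z|\le2\gamma n$ such that any two vertices are joined by at least $\gamma^\ell k/4$ internally disjoint paths, each with between $1$ and $\ell$ internal vertices, all lying in $Z$.

It now suffices to find in $G_1-Z$ a subdivision of a subgraph of $H$ with at least $(1-\eta)h$ edges. Indeed, $|H|+\ell\eta h<\gamma^\ell k/4\le|Z|$. So we can place the missing vertices of $H$ in $Z$ and then route the missing edges greedily through $Z$.

\medskip\noindent\textbf{Step 3: the reduced graph.}
Apply Theorem~\ref{thm:reg} to $G_1-Z$. Let $m$ be the size of the $r$ clusters and let $R$ be their $(\ep,\gamma)$-reduced graph. We have $rm\le Ch$, $m\le\ep Ch$ and $|H|\le\ep m$. At most $2\gamma n^2$ edges of $G_1$ meet $Z$. At most $3\ep n^2$ others meet $V_0$, lie inside a cluster or lie in an irregular pair. Hence $m^2\sum p_{xy}\ge e(G_1)-3\gamma n^2$, and so
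\[m\cdot w(R)\ge d(G_1)-6\gamma n\ge(\theta+0.7\beta)h.\]
Putting $\mu=h/m\ge1/(\ep C)$, we get $w(R)>\theta\mu+1$. As $\ep^{1/4}rm\le\eta h/2$, it remains to find $\phi$, routes $Q_i$ and sets $E_i$ as in Lemma~\ref{lem:embed} with $\sum|E_i|\ge(1-\eta/2)h$.

\medskip\noindent\textbf{Step 4: assigning edges to routes.}
Suppose first that $H$ is bipartite, with sides $A$ and $B$. Lemma~\ref{lem:one} gives disjoint routes $Q_i$ from a vertex $x$ to vertices $y_i$, with $\sum_im/q_{xy_i}>h$. Map all of $A$ to $x$. For $i=1,2,\dots$ in turn, map new vertices of $B$ to $y_i$ until the sum of their degrees exceeds $m/q_{xy_i}$ or $B$ is exhausted. The degrees in $B$ sum to $h$, so all of $B$ is mapped. Let $E_i$ consist of the edges at the vertices of the $i$th group, omitting the last vertex of the group. Then $|E_i|\le m/q_{xy_i}$, and at most $r|H|\le\eta h/2$ edges are omitted. This proves Theorem~\ref{thm:bip}.

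Otherwise, take $x$, $y$, $a$, $b$ and the routes given by Lemma~\ref{lem:two}. Map each vertex of $H$ independently to $x$ with probability $a$ and to $y$ with probability $b$. The numbers of edges of types $xx$, $yy$ and $xy$ have means $a^2h$, $b^2h$ and $2abh$, and each has variance at most $2|H|h$. So we can fix a map for which the three deviations from the means add up to at most $5h/\sqrt D$. Distribute the edges of each type among the routes of that type, as far as the capacities allow. Taking all rounding into account, at most $5h/\sqrt D+3m/\gamma+r\le\eta h/2$ edges are left over. This proves Theorem~\ref{thm:gen}.\qed

\section{Concluding remarks}\label{sec:conc}
We have shown that a random graph of density $1/2$ is asymptotically extremal for subdivisions of every dense bipartite graph. The connectivity of this random graph is asymptotically equal to its average degree. So Corollary~\ref{cor:bip} also gives the minimum degree and the connectivity that force such a subdivision.

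For cliques we now have
\[(9/64-o(1))t^2\le\dT(K_t)\le(13/48+o(1))t^2,\]
and the conjecture that the lower bound is correct remains open. In $13/48=1/4+1/48$, the second term pays for edges of the reduced graph whose ends are poorly connected. The first is the limit of any argument that uses only two clusters, as a complete reduced graph with weights close to $1$ shows. Theorem~\ref{thm:crux} and Lemma~\ref{lem:embed} place no limit on the number of clusters, so a version of Lemma~\ref{lem:two} for larger cliques of $R$ is a natural next step.

\end{document}
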